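# Prime twists of a genus two curve: rank one, Shafarevich–Tate groups and rational points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J_p$ be the Jacobian of $C_p: y^2=x(x^2-p^2)(x^2-4p^2)$. Evink, van der Heiden and Top determined $J_p(\mathbb Q)$ and $\mathrm{Sha}(J_p)[2]$ for a set of primes of density $5/16$. We determine $J_p(\mathbb Q)$ and $\mathrm{Sha}(J_p)[2^\infty]$ for a set of density $13/16$ containing theirs. The main step shows that $J_p$ has algebraic and analytic rank one, and finite Shafarevich–Tate group, for every prime $p>3$ with $p\equiv\pm3\pmod 8$. We also determine $C_p(\mathbb Q)$ for every prime $p$, answering a question of the same authors.

## 1. Introduction

For a nonzero integer $d$, let $C_d$ be the curve $y^2=x(x^2-d^2)(x^2-4d^2)$ and let $J_d$ be its Jacobian. Another model of $C_d$ is $dy^2=f(x)$, where $f(x)=x(x^2-1)(x^2-4)$. The identities
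$$f(-x)=-f(x),\qquad f(2/x)=8f(x)/x^6 \tag{1}$$
show that $C_d\cong C_{-d}\cong C_{2d}$ over $\mathbb Q$.

### Previous results

The best results I know for this family are those of Evink, van der Heiden and Top [EHT]. For a prime $p>3$ they show that $J_p(\mathbb Q)_{\rm tors}\cong(\mathbb Z/2)^4$ and
$$\operatorname{rank}J_p(\mathbb Q)+\dim \mathrm{Sha}(J_p)[2]=s(p):=\begin{cases}0&p\equiv7\\ 1&p\equiv5,11,13,19\\ 2&p\equiv17,23\\ 4&p\equiv1\end{cases}\pmod{24}. \tag{2}$$

Put $N_1=\mathbb Q(\sqrt[4]2)$ and $N_2=\mathbb Q(\sqrt{1+\sqrt3})$. Let $\Sigma$ consist of the following primes, where "split" means completely split:

- $p\equiv7\pmod{24}$ or $p\equiv23\pmod{48}$;
- $p\equiv17\pmod{24}$, not split in $N_1$;
- $p\equiv1\pmod{24}$, split in $N_1$ but not in $N_2$;
- $p\equiv1\pmod{48}$, split in $N_2$ but not in $N_1$;
- $p\equiv25\pmod{48}$, split in neither.

This set has density $5/16$. The main theorems of [EHT] (Theorems 2.4–2.6, with Corollary 2.2) say that for $p\in\Sigma$ the group $J_p(\mathbb Q)$ is finite and $\mathrm{Sha}(J_p)[2]\cong(\mathbb Z/2)^{s(p)}$. For $p\equiv\pm3\pmod8$, they obtain rank one only by assuming that $\mathrm{Sha}(J_p)$ is finite (Corollary 2.3). They determine $C_p(\mathbb Q)$ for $p\in\Sigma\cup\{5,241\}$, and ask whether $\#C_p(\mathbb Q)>6$ for some prime $p>5$.

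The recent Selmer converse theorems, announced by OpenAI and treated in [C1, C2], concern elliptic curves over $\mathbb Q$. They do not cover $J_p$, which is simple over $\mathbb Q$ because the Frobenius polynomial of $J_1$ at $5$ is $(T^2-5)^2$. Density theorems for all quadratic twists, such as Smith's [Sm], do not control prime twists.

### New results

**Theorem 1.** Let $p>3$ be a prime with $p\equiv\pm3\pmod 8$. Then
$$J_p(\mathbb Q)\cong\mathbb Z\times(\mathbb Z/2)^4,\qquad \operatorname{ord}_{s=1}L(J_p,s)=1,$$
and $\mathrm{Sha}(J_p)$ is finite of odd order.

**Theorem 2.** For a prime $p>3$ the following are equivalent:

1. $J_p(\mathbb Q)$ has rank at most one and $\mathrm{Sha}(J_p)$ has no element of order $4$;
2. $p\equiv\pm3\pmod8$ or $p\in\Sigma$.

In particular, $\mathrm{Sha}(J_p)[2^\infty]\cong(\mathbb Z/2)^{s(p)}$ for $p\in\Sigma$.

**Theorem 3.** For every prime $p\ne5$, the set $C_p(\mathbb Q)$ consists of the six Weierstrass points. On $C_5$ the only other rational points are $(20,\pm1500)$.

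Thus $J_p(\mathbb Q)$ and $\mathrm{Sha}(J_p)[2^\infty]$ are determined for a set of primes of density $13/16$. For the remaining primes we do not determine the rank. Theorem 2 shows that for them the rank is at least two or $\mathrm{Sha}$ has an element of order $4$.

To prove Theorem 1, we show that $C_1$ is covered by an explicit Shimura curve over $\mathbb Q(\sqrt2)$. CM points then give a point of odd degree over $\mathbb Q(\zeta_8)$ on $C_p$, with a computable descent class. The use of odd degree CM points goes back to Heegner and Birch; see [CLTZ] for modern versions. Finding equations of Shimura curves from their ramification follows Elkies [El].

## 2. A quartic character

Put $F=\mathbb Q(\sqrt2)\subset\mathbb R$, $\zeta=e^{\pi i/4}$, $L=F(i)=\mathbb Q(\zeta)$, $\epsilon=1+\sqrt2$, $\mathfrak q=(\sqrt2)$ and $\Pi=1+\zeta$. The field $F$ has narrow class number one, and $3$ is inert in it. Let
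$$B=L\oplus Lj,\qquad j^2=\epsilon,\quad ja=\bar aj\quad(a\in L).$$
Then $\mathrm{Nrd}(a+bj)=a\bar a-\epsilon b\bar b$, and
$$(a+bj)(a'+b'j)=(aa'+\epsilon b\bar b')+(ab'+b\bar a')j. \tag{3}$$
The algebra $B$ is split at the given real place and at all odd places. It is ramified at the other real place, and hence also at $\mathfrak q$.

In this section we work at $\mathfrak q$. Let $O$ be the ring of integers of $L_{\mathfrak q}$, with residue field $\mathbb F_2$. Let $\mathrm{val}=\operatorname{ord}_{\mathfrak q}\circ\mathrm{Nrd}$ be the valuation of $B_{\mathfrak q}$, and let $\mathfrak M$ be the maximal ideal of its maximal order. We have
$$B_{\mathfrak q}^\times/F_{\mathfrak q}^\times(1+\mathfrak M)\cong\mathbb F_4^\times\rtimes\mathbb Z/2\cong S_3, \tag{4}$$
with sign character $(-1)^{\mathrm{val}}$. So $P=L_{\mathfrak q}^\times(1+\mathfrak M)$ has index $3$ in $B_{\mathfrak q}^\times$.

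Both $\Pi$ and $1+j$ have valuation $1$. The unit $\Pi^{-1}(1+j)$ has reduced trace $1$, so it generates the residue field $\mathbb F_4$. Hence $\mathfrak M=\Pi O+O(1+j)$. Writing $m(a+bj)=\mathrm{val}(b)-\mathrm{val}(a)\in\mathbb Z\cup\{\pm\infty\}$, we get $P=\{m\ne0\}$. By (3), the sign of $m$ is a character of $P$.

Let $P'=\{g\in P:(-1,\mathrm{Nrd}\,g)_{\mathfrak q}=1\}$. The extension $L_{\mathfrak q}/F_{\mathfrak q}$ has discriminant $\mathfrak q^2$. So a unit of $F_{\mathfrak q}$ is a norm exactly when it is $1$ modulo $\mathfrak q^2$; in particular $-\epsilon$ is not a norm. Factoring $a\bar a$ or $-\epsilon b\bar b$ out of the reduced norm gives
$$P'=\{m\ge2\}\cup\{m=-1\}.$$
Thus $P_0=\{m\geq2\}$ is a subgroup of index two in $P'$.

**Lemma 4.** There is a continuous character $\psi:P'/F_{\mathfrak q}^\times\to\mu_4$ with $\psi(\Pi)=i$ that is trivial on every element of $P'$ of trace zero and odd valuation.

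*Proof.* Since $\Pi^2=(2+\sqrt2)\zeta$, the group $L_{\mathfrak q}^\times/F_{\mathfrak q}^\times(1+\Pi^2O)$ is cyclic of order $4$, generated by $\Pi$. Let $\theta$ be its character with $\theta(\Pi)=i$. Then $\theta(\bar a)=\theta(a)^{-1}$. For a unit $c$, the value $\theta(c)$ is $-1$ if $\mathrm{val}(c-1)=1$, and is $1$ otherwise.

On $P_0$, formula (3) shows that $a$ is multiplicative modulo $1+\Pi^2O$ and that $b/a$ is additive modulo $\Pi^3$. So
$$\psi(a+bj)=\begin{cases}-\theta(a)&m=2,\\ \theta(a)&m>2\end{cases}$$
is a character of $P_0$.

Let $I$ be the set of elements of $P'$ of trace zero and odd valuation. Up to $F_{\mathfrak q}^\times$, these are the elements $i+bj$ with $\mathrm{val}(b)=-1$. The product of two of them is
$$(i+bj)(i+b'j)=(\epsilon b\bar b'-1)+i(b'-b)j .$$
Here $\theta(\epsilon b\bar b'-1)=\theta(b/b')$ and $m=1+\mathrm{val}(b/b'-1)$. Therefore
$$\psi(gg')=1\qquad(g,g'\in I). \tag{5}$$

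Fix $g\in I$. For $h\in P_0$, both $g^{-1}$ and $hgh^{-1}$ lie in $I$, so (5) gives $\psi(g^{-1}hg)=\psi(h)$. Also $g^2\in F_{\mathfrak q}^\times$. Hence $\psi$ extends to $P'$ with $\psi(g)=1$. By (5), the extension is trivial on $I$. ∎

## 3. A Shimura curve

### 3.1. Canonical models

Let $B_+^\times$ be the group of elements of totally positive norm, acting on the upper half plane $\mathcal H$. Let $G=\widehat B^\times/\widehat F^\times$, where hats denote finite adèles, and put
$$\mathcal S=B_+^\times\backslash(\mathcal H\times G).$$
This is the inverse limit of the compact Shimura curves $X_V(\mathbb C)=\mathcal S/V$, for $V\subset G$ compact open. We use two properties of their canonical models [Sh; Ca, §1].

**(S1)** The curves $X_V$, the transition maps and the right translations by $G$ are defined over $F$. So $\mathrm{Aut}(\mathbb C/F)$ acts on $\mathcal S$ and commutes with $G$.

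**(S2)** The Galois action on the set $F_+^\times\backslash\widehat F^\times/\widehat F^{\times2}\mathrm{Nrd}(V)$ of geometric components is given by the Artin map. In particular, if $\sigma x=xu$ with $x\in\mathcal S$ and $u\in G$, then
$$\sigma(\sqrt a)/\sqrt a=\prod_{v\nmid\infty}(a,\mathrm{Nrd}\,u_v)_v\qquad(a\in F^\times). \tag{6}$$

A point $x=[h,g]$ has *CM by* a quadratic subfield $K\subset B$ if $K^\times$ fixes $h$. Its stabilizer in $G$ is then $g^{-1}(K^\times/F^\times)g$. If $K=F(\sqrt{-n})$, the only involution in the stabilizer is represented by $\delta_x=g^{-1}\sqrt{-n}\,g$.

### 3.2. The level

Since $F_3$ has residue field $\mathbb F_9$, the prime $3$ splits in $F(\sqrt{-n})$ for every positive integer $n$ prime to $3$. Fix an unoriented edge $e$ in the apartment of the split torus $L_3^\times$, in the Bruhat–Tits tree of $B_3^\times$. Define $U^*=\prod U_v^*\subset G$ as follows:

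- $U^*_{\mathfrak q}=B_{\mathfrak q}^\times/F_{\mathfrak q}^\times$;
- $U_3^*$ is the stabilizer of $e$;
- for $v\nmid6$, $U_v^*$ is the stabilizer of the vertex given by the maximal order $R_v=(O_L+O_Lj)_v$.

Replacing the factor at $\mathfrak q$ by $P/F_{\mathfrak q}^\times$ or $P'/F_{\mathfrak q}^\times$ gives subgroups $U\supset U'$. We regard $\psi$ as a character of $U'$. On $U^*$ define
$$\nu_2(u)=(-1)^{\operatorname{ord}_{\mathfrak q}\mathrm{Nrd}\,u},\qquad \nu_3(u)=(-1)^{\operatorname{ord}_3\mathrm{Nrd}\,u}.$$
Note that $\nu_3(u)=-1$ exactly when $u_3$ inverts $e$.

Put $X=X_U$ and $X^*=X_{U^*}$. Let $\Gamma,\Gamma^*$ be the intersections of $B_+^\times/F^\times$ with $U,U^*$. As $P$ has odd index and contains the scalars, $\mathrm{Nrd}\,P=F_{\mathfrak q}^\times$. Strong approximation then gives $G=B_+^\times U$. So $X(\mathbb C)=\Gamma\backslash\mathcal H$ and $X^*(\mathbb C)=\Gamma^*\backslash\mathcal H$, and $X\to X^*$ has degree $3$.

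**Lemma 5.** There is an $F$-isomorphism $t:X\to\mathbb P^1$ for which the elliptic points of $\Gamma$ are $a=0,\infty,1,4$. Generators $\gamma_a$ of their stabilizers satisfy:

| $a$ | $0$ | $\infty$ | $1$ | $4$ |
|---|---|---|---|---|
| order of $\gamma_a$ | $8$ | $4$ | $2$ | $2$ |
| $\nu_2(\gamma_a)$ | $-1$ | $1$ | $1$ | $-1$ |
| $\nu_3(\gamma_a)$ | $1$ | $1$ | $-1$ | $-1$ |

The point $t=0$ is the image of the fixed point $h_0$ of $L^\times$, whose stabilizer is $\langle\Pi\rangle$. The point $t=1$ has CM by $F(\sqrt{-3})$.

*Proof.* The element $\Pi$ lies in $\Gamma$, has order $8$, and has norm $2+\sqrt2$.

The field $F(\sqrt{-3})$ embeds in $B$. The element $\beta=3+\sqrt{-3}$ has order $6$ modulo $F^\times$ and norm $12$. So it fixes a vertex at each $v\nmid6$ and inverts an edge at $3$. Since $G=B_+^\times U^*$, we may choose the embedding so that $\beta\in\Gamma^*$.

The reduced norm therefore maps $\Gamma^*$ onto $\langle2+\sqrt2,3\rangle\subset F^\times/F^{\times2}$. The kernel is the image of the norm one group of an Eichler order of level $3$. It has index $10$ in the corresponding group for a maximal order. By Shimizu's formula [Vi, Ch. IV], the latter has coarea $2\pi\zeta_F(-1)(N\mathfrak q-1)=2\pi/12$. Hence $\Gamma^*$ has coarea $2\pi\cdot5/24$.

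An elliptic element of order $r$ has $2\cos(2\pi/r)\in F$, so $r\in\{2,3,4,6,8\}$. Thus $X^*$ has elliptic points of orders exactly $6$ and $8$. If $g$ is its genus and the $r_i$ are the orders of its other elliptic points, Gauss–Bonnet gives
$$2g+\sum(1-1/r_i)=\tfrac5{24}+2-\tfrac56-\tfrac78=\tfrac12 .$$
So $\Gamma^*$ is the triangle group $(2,6,8)$, in agreement with Takeuchi's list [Ta].

Under (4), $\Pi$ maps to a transposition. The element $\beta$ maps to a $3$-cycle, since it has even valuation and the kernel of $U_{\mathfrak q}^*\to S_3$ is a pro-$2$ group. So the generator of order $2$ maps to a transposition. Consequently $X$ has genus zero, and its elliptic points are:

- two points, of orders $8$ and $4$, above the point of order $8$;
- one point of order $2$ above the point of order $6$;
- one point of order $2$ above the point of order $2$.

By (S1), Galois conjugation preserves these orders, so all four points are $F$-rational. Place the first three at $t=0,\infty,1$. In a suitable coordinate on $X^*$, the covering is $t\mapsto27t/(4(t-1)^3)$. The identity
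$$4(t-1)^3-27t=(t-4)(2t+1)^2 \tag{7}$$
identifies its third branch fibre and shows that the fourth point is $t=4$.

In $\Gamma^*$, the elements $\gamma_0,\gamma_\infty,\gamma_1$ are conjugate to odd powers of $\Pi,\Pi^2,\beta^3$. This gives the first three columns of the table. The last follows because the four generators can be chosen with product $1$. ∎

### 3.3. Galois action on CM points

The character $\eta(g)=\prod_{v\nmid\infty}(-1,\mathrm{Nrd}\,g_v)_v$ of $G$ is trivial on $B_+^\times$, and $U\cap\ker\eta=U'$. In particular $\Gamma\subset U'$. Put
$$\mathcal S'=\{[h,g]:\eta(g)=1\}=\Gamma\backslash(\mathcal H\times U').$$
By (S2), this set is stable under $\mathrm{Aut}(\mathbb C/L)$. Also $\mathcal S'/U'=X(\mathbb C)$. For $x\in\mathcal S'$ with image $z\in X$, the group
$$D_x=\{(\sigma,u)\in\mathrm{Aut}(\mathbb C/L)\times U':\sigma x=xu\}$$
therefore surjects onto $\mathrm{Aut}(\mathbb C/L(z))$.

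**Lemma 6.** Let $x\in\mathcal S'$ have CM by $K=F(\sqrt{-n})$, with $n$ a positive integer. Let $(\sigma,u)\in D_x$ and put $c=\sigma(\sqrt{-n})/\sqrt{-n}$.

(a) If $3\nmid n$ and $e$ lies in the apartment of $F_3[\delta_{x,3}]^\times$, then $\nu_3(u)=c$.

(b) If $n\equiv\pm3\pmod8$, then $\nu_2(u)=c$.

(c) If $n\equiv\pm3\pmod8$ and $\sqrt{-n}\notin L(z)$, then $\psi(u)=1$.

*Proof.* By (S1), $x$ and $xu=\sigma x$ have the same stabilizer. So $u$ normalizes this stabilizer and fixes its involution. Hence $u_v\delta_{x,v}=c_v\delta_{x,v}u_v$ with $c_v=\pm1$.

Conjugation by $u_v$ induces $k\mapsto k^{c_v}$ on $K^\times/F^\times$. This group injects into every local factor and does not have exponent two. So all the $c_v$ are equal.

If they equal $1$, then every $\mathrm{Nrd}\,u_v$ is a norm from $K_v$. If they equal $-1$, then $u_v$ has trace zero and $B_v$ is the quaternion algebra $(-n,-\mathrm{Nrd}\,u_v)$. In that case $(-n,-\mathrm{Nrd}\,u_v)_v=-1$ exactly for $v=\mathfrak q$.

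Now $\prod_{v\nmid\infty}(-n,-1)_v=1$, because $F$ has two real places. Also $(-n,-1)_{\mathfrak q}=1$, because $[F_{\mathfrak q}:\mathbb Q_2]=2$. So in both cases (6) gives $c_v=c$, and we have
$$(-n,\mathrm{Nrd}\,u_{\mathfrak q})_{\mathfrak q}=c. \tag{8}$$

(a) The element $u_3$ acts on the apartment by a translation if $c=1$, and by a reflection if $c=-1$. It preserves $e$, so it inverts $e$ exactly when $c=-1$.

(b) Since $u\in U'$, equation (8) also holds with $n$ in place of $-n$. One of $\pm n$ is $5$ modulo $8$, and its square root generates the unramified quadratic extension of $F_{\mathfrak q}$. Hence $\nu_2(u)=c$.

(c) If $c=-1$, then $u_{\mathfrak q}$ has trace zero and odd valuation, so $\psi(u)=1$ by Lemma 4. By hypothesis, the pairs with $c=-1$ form the complement of a subgroup of index two in $D_x$. They therefore generate $D_x$. ∎

### 3.4. Three explicit covers

Let $\chi$ be one of $\psi,\nu_2,\nu_3$, viewed on $U'$, and let $r$ be its order. Since $\chi(\Gamma)=\mu_r$, the curve
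$$Y_\chi=\mathcal S'/\ker\chi=(\Gamma\cap\ker\chi)\backslash\mathcal H$$
is a connected cyclic cover of $X$ of degree $r$. The cover and its deck transformations are defined over $L$. By Kummer theory, $L(Y_\chi)=L(t,\sqrt[r]{f_\chi})$ for some $f_\chi\in L(t)$.

Suppose $x\in\mathcal S'$ lies above $z$, with $f_\chi(z)\ne0,\infty$. The group $U'/\ker\chi$ acts simply transitively on the fibre above $z$. So for $(\sigma,u)\in D_x$,
$$\sigma\text{ fixes }\sqrt[r]{f_\chi(z)}\iff\chi(u)=1. \tag{9}$$

**Lemma 7.** We may take $f_\psi=t$, $f_{\nu_2}=t(t-4)$ and $f_{\nu_3}=(t-1)(t-4)$.

*Proof.* The cover can ramify only above the elliptic points. The ramification index above $a$ is the order of $\chi(\gamma_a)$.

Lemma 4 gives $\psi(\gamma_0)=\pm i$. It also gives $\psi(\gamma_4)=1$, since an involution has trace zero and $\nu_2(\gamma_4)=-1$. Lemma 6(c), with $n=3$ and $\sigma=1$, gives $\psi(\gamma_1)=1$. Together with Lemma 5, this shows that we may take
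$$f_\psi=c_1t,\qquad f_{\nu_2}=c_2t(t-4),\qquad f_{\nu_3}=c_3(t-1)(t-4),\qquad c_i\in L^\times .$$

Apply (9) at $t=1$, where $n=3$. Lemma 6(c) shows that $c_1\in L^{\times4}$. Lemma 6(b) shows that $L(\sqrt{-3c_2})=L(\sqrt{-3})$, so $c_2\in L^{\times2}$.

Finally apply (9) at $x=[h_0,1]$, where $t=0$ and $n=1$. Lemma 6(a) shows that $4c_3\in L^{\times2}$. ∎

## 4. Proof of Theorem 1

Fix a prime $p>3$ with $p\equiv\pm3\pmod8$, and put $K=F(\sqrt{-p})$.

### 4.1. A CM point of odd degree

**Proposition 8.** There is a point $z\in X$ with CM by $K$ such that $k=L(z)$ has odd degree over $L$ and $t_0=t(z)$ satisfies
$$t_0\in k^{\times4},\qquad t_0-1\in k^{\times2},\qquad t_0-4\in p\,k^{\times2}. \tag{10}$$

*Proof.* None of $-1,p,-p$ is a square in $F_{\mathfrak q}=\mathbb Q_2(\sqrt2)$. So $K$ has a single prime $\mathfrak Q$ above $\mathfrak q$, and $K$ embeds in $B$.

Fix an embedding, with fixed point $h\in\mathcal H$. By Skolem–Noether, every point with CM by a copy of $K$ has the form $[h,g]$. Here we use that elements anticommuting with $\sqrt{-p}$ have negative norm at the split real place, so the conjugating element can be taken in $B_+^\times$.

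Let $Z\subset X^*(\mathbb C)$ be the image of the set of such points $x$ that satisfy two conditions:

- for each $v\nmid6$, the maximal order of $F_v[\delta_{x,v}]$ lies in $R_v$;
- the edge $e$ lies in the apartment of $F_3[\delta_{x,3}]^\times$.

The CM field and both conditions depend only on the stabilizer of $x$. So $Z$ is stable under $\mathrm{Aut}(\mathbb C/F)$.

For $v\nmid6$, the group $K_v^\times$ acts transitively on the vertices whose maximal order contains $O_{K_v}$, because every $O_{K_v}$-lattice in $K_v$ is principal. The group $K_3^\times$ acts transitively on the edges of its apartment. In each case the stabilizer is $F_v^\times O_{K_v}^\times$. There is no condition at $\mathfrak q$. Hence
$$Z\cong K^\times\backslash\widehat K^\times/\widehat F^\times\widehat O_K^\times K_{\mathfrak Q}^\times=\mathrm{Cl}(K)/\langle\mathfrak Q\rangle .$$

We claim that this group has odd order. Otherwise there is an unramified quadratic extension $K'/K$ in which $\mathfrak Q$ splits. Complex conjugation acts on $\mathrm{Cl}(K)$ by inversion, so $K'/F$ is Galois of degree four.

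The prime $p$ is inert in $F$. Its inertia field in $K'$ is a quadratic extension $F(\sqrt a)\neq K$ that is unramified at all odd primes. We may take $a\in\{-1,\pm\epsilon,\pm\sqrt2,\pm\epsilon\sqrt2\}$. Since $\mathfrak Q$ splits, $a$ or $-pa$ is a square in $F_{\mathfrak q}$. Then $N_{F/\mathbb Q}(a)$ is a square in $\mathbb Q_2$, which forces $a=-1$. But neither $-1$ nor $p$ is a square in $F_{\mathfrak q}$. This proves the claim.

The pullback of $Z$ to $X$ is thus an $F$-rational divisor of odd degree $3\#Z$. It contains a point $z$ of odd degree over $L$. Choose $x\in\mathcal S'$ above $z$. It satisfies the two conditions above, since they are invariant under $U^*$.

The norm of $\delta_x$ has odd valuation at $p$, so $\delta_x\notin U$. All elliptic points of $X$ have even order, so $t_0\ne0,1,4,\infty$. Also $\sqrt{-p}\notin k$, since $[k:L]$ is odd.

All three parts of Lemma 6 now apply with $n=p$. By (9) and Lemma 7, $t_0$ is a fourth power in $k$, while $t_0(t_0-4)$ and $(t_0-1)(t_0-4)$ lie in $-p\,k^{\times2}$. Since $i\in k$, this gives (10). ∎

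*Examples.* For $p=5$, the value $t_0=-1=\zeta^4$ satisfies (10). For $p=11$, let $\tau^3=\tau^2+\tau+1$ and $t_0=\tau^{-8}$. Then $(1-t_0)^3=128t_0$, and (7) gives $(t_0-4)(2t_0+1)^2=-11\cdot7^2t_0$. So (10) holds in $L(\tau)$.

### 4.2. The Mordell–Weil group

Write $t_0=w^4$ with $w\in k$. By (10), the curve $y^2=x(x^2-p^2)(x^2-4p^2)$ has a point $Q\in C_p(k)$ with $x(Q)=pw^2$. Put
$$D=\mathrm{Tr}_{k/L}[Q-\infty]\in J_p(L).$$

Multiplying coordinates of the usual $2$-descent map [Sc] gives a homomorphism
$$\partial=(x^2-p^2,\ x^2-4p^2):J_p(L)\to(L^\times/L^{\times2})^2 .$$
Since $[k:L]$ is odd, (10) gives $\partial(D)=(1,p)$.

At a Weierstrass point, a vanishing factor of the quintic is replaced by the product of the other factors. As $-1$ and $2$ are squares in $L$, the points with $x=0,\ \pm p,\ \pm2p$ have images $(1,1),\ (3p,3),\ (3,3p)$. Thus
$$\partial(J_p[2])=\{(1,1),(3p,3),(3,3p),(p,p)\}.$$
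This does not contain $(1,p)$, because $3$ and $p$ are independent in $L^\times/L^{\times2}$.

The variety $J_1$ has good reduction at $p$, and $p$ is unramified in $L$. So an inertia element above $p$ in the Galois group of $L$ acts as $-1$ on $J_p[2^\infty]$. Hence $J_p(L)[2^\infty]=J_p[2]$. Since $\partial$ kills torsion of odd order, $D$ has infinite order.

By (1),
$$\operatorname{rank}J_p(L)=\sum_{d=\pm1,\pm2}\operatorname{rank}J_{dp}(\mathbb Q)=4\operatorname{rank}J_p(\mathbb Q).$$
So $J_p(\mathbb Q)$ has positive rank. By (2), its rank is one and $\mathrm{Sha}(J_p)[2]=0$.

### 4.3. Analytic rank and finiteness of Sha

We use two published theorems.

**(GZ)** [YZZ, Theorems 1.2 and 1.3]. Let $A/F$ be an elliptic curve. Let $\varphi:X_V\to A$ be a nonconstant $F$-morphism sending the Hodge class of each geometric component to zero in $A(\bar F)\otimes\mathbb Q$. Let $\tilde z\in X_V$ have CM by $K$, and let $\chi$ be a character of the abelian group $\mathrm{Gal}(K(\tilde z)/K)$. If $\sum_\sigma\chi(\sigma)\,\sigma\varphi(\tilde z)\ne0$ in $A(\bar F)\otimes\mathbb C$, then $L(A/K,\chi,s)$ has a simple zero at $s=1$.

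**(KZ)** [Zh, Theorem A], building on Kolyvagin and Logachev. Suppose that a modular elliptic curve over a totally real field has a place of multiplicative reduction and analytic rank at most one. Then its rank equals its analytic rank and its Shafarevich–Tate group is finite.

Let $E/F$ be the curve $v^2=(u^2-9)(u+2\sqrt2)$; compare [Ev, §§3.2–3.3]. The map
$$C_1\to E,\qquad (x,y)\mapsto\bigl(x+2/x,\ y(x+\sqrt2)/x^2\bigr)$$
pulls $du/v$ back to $(x-\sqrt2)\,dx/y$, which is linearly independent of its conjugate. So $J_d$ is isogenous to $\mathrm{Res}_{F/\mathbb Q}E^{(d)}$. The conjugate of $E$ is $E^{(-1)}$, so $J_1$ is isogenous over $F$ to $E\times E^{(-1)}$.

Take $V=\ker\psi\cap\ker\nu_3\subset U'$. The $F$-curve $X_V$ has two geometric components, conjugate under $\mathrm{Gal}(L/F)$. By Lemma 7, its function field is $L\bigl(t^{1/4},\sqrt{(t-1)(t-4)}\bigr)$. The formulas
$$x=(t^{1/4})^2,\qquad y=t^{1/4}\sqrt{(t-1)(t-4)}$$
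define an $F$-morphism $X_V\to C_1\subset J_1$. In particular $E$ and its quadratic twists are modular.

Hodge classes are compatible with pullback, and $X\cong\mathbb P^1$. So the Hodge class of each component is a rational multiple of its fibre over $t=\infty$. That fibre maps to $\infty\in C_1$, and hence to $0\in J_1$.

A point $\tilde z\in\mathcal S'/V$ above $z$ has field of definition $k(\sqrt p)=kK$. For a suitable $\tilde z$, the trace to $LK$ of its image in $J_1$ corresponds to $D$ under the isomorphism $J_1\cong J_p$ over $LK$. So this trace has infinite order in one of the factors $A=E^{(\pm1)}$.

Apply (GZ) to the two characters of $\mathrm{Gal}(LK/K)$. For one of them, $L(A/K,\chi,s)$ has a simple zero at $s=1$. For a suitable sign $d=\pm1$, we have
$$L(A/K,\chi,s)=L(E^{(d)}/F,s)\,L(E^{(-dp)}/F,s)=L(J_1,s)\,L(J_p,s),$$
using (1). Both factors are entire, so $L(J_p,s)=L(E^{(p)}/F,s)$ vanishes to order at most one at $s=1$.

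The curve $E^{(p)}$ has multiplicative reduction at $3$, and it has rank one by §4.2. By (KZ), the order of vanishing is one and $\mathrm{Sha}(E^{(p)}/F)$ is finite. Finiteness is preserved by Weil restriction and isogeny. So $\mathrm{Sha}(J_p)$ is finite, and its order is odd by §4.2. ∎

## 5. Proof of Theorem 2

By Theorem 1 and (2), both conditions hold when $p\equiv\pm3\pmod8$ or $p\equiv7\pmod{24}$. So let $p\equiv1,17,23\pmod{24}$. Put $J=J_1$, $p^*=(-1)^{(p-1)/2}p$ and $K=\mathbb Q(\sqrt{p^*})$.

Lemma 5.1 and the three tables of Selmer dimensions in [EHT, §5] give
$$\dim\mathrm{Sel}_2(J/\mathbb Q)=4,\qquad\quad \dim\mathrm{Sel}_2(J/K)=4\iff p\in\Sigma . \tag{11}$$
In particular $J(\mathbb Q)$ is finite and $\mathrm{Sha}(J/\mathbb Q)[2^\infty]=0$.

If $p\in\Sigma$, then $J(K)$ is finite and $\mathrm{Sha}(J/K)[2^\infty]=0$. So $J_p(\mathbb Q)$ is finite, and restriction followed by corestriction shows that $2$ kills $\mathrm{Sha}(J_p)[2^\infty]$. By (2), this group is $(\mathbb Z/2)^{s(p)}$.

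Conversely, assume condition 1. Then $\mathrm{Sha}(J_p)[2^\infty]=\mathrm{Sha}(J_p)[2]$ is finite. Since $C_p$ has a rational point, the Cassels–Tate pairing on it is alternating and nondegenerate [PS], so its dimension is even. As $s(p)$ is even, (2) shows that $J_p(\mathbb Q)$ is finite and $\#\mathrm{Sha}(J_p)[2^\infty]=2^{s(p)}$.

Consider the natural isogeny $\lambda:J\times J_{p^*}\to\mathrm{Res}_{K/\mathbb Q}J$, with kernel isomorphic to $J[2]$. Both varieties are principally polarized, and both have finite Mordell–Weil group and finite $\mathrm{Sha}[2^\infty]$. The isogeny formula of Cassels and Tate [Mi, §I.7; DD, Theorem 4.3] expresses
$$\kappa=\frac{\#\mathrm{Sha}(J_p)[2^\infty]}{\#\mathrm{Sha}(J/K)[2^\infty]}$$
in terms of the orders of the $2$-primary torsion groups and the local ratios $\#\operatorname{coker}\lambda_v/\#\ker\lambda_v$. These quantities depend only on $p$ modulo $24$, for the following reasons.

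- We have $J_p(\mathbb Q)[2^\infty]=J_p[2]$. Also $J(K)[2^\infty]=J(\mathbb Q)[2^\infty]$, since $J[2^\infty]$ is unramified at $p$.
- At $v=2,3,\infty$, the ratio depends only on the class of $p^*$ in $\mathbb Q_v^\times/\mathbb Q_v^{\times2}$.
- At finite $v\nmid6p$, the ratio is $1$.
- At $v=p$, the ratio is $1/16$. Indeed the cokernel is killed by $2$, the group $J(\mathbb Q_p)$ surjects onto $J(\mathbb F_p)$, and the kernel of $J(K_p)\to J(\mathbb F_p)$ is pro-$p$. So $\lambda_p$ is surjective.

Each of the three residue classes contains primes of $\Sigma$, and for those $\kappa=2^{s(p)}$. So $\kappa=2^{s(p)}$ for our prime as well, and $\mathrm{Sha}(J/K)[2^\infty]=0$. Since $J(K)$ is finite, $\dim\mathrm{Sel}_2(J/K)=4$. By (11), $p\in\Sigma$. ∎

## 6. Proof of Theorem 3

This section is independent of the previous ones. For nonzero rationals, write $a\sim b$ if $a/b$ is a square. Put $M=\langle-1,2,3\rangle\,\mathbb Q^{\times2}$. We use three classical facts.

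**(F1)** If $r\in\mathbb Q$ and $r(r+1)(r+2)\in M$, then this product is $\sim\pm6$. This says that $1,2,3$ are not congruent numbers.

**(F2)** If $r\in\mathbb Q$, $r\ne-3/2$ and $r(r+1)(r+2)(r+3)\in M$, then this product is $\sim\pm6$.

To see this, put $\xi=2+6/r$, so that the product is $\sim\xi(\xi+1)(\xi+4)$. For $d=\pm1,\pm2,\pm3$, the curves $dy^2=\xi(\xi+1)(\xi+4)$ have rank zero; they appear in [Cr] at conductors $24,48,72,144,192$. Their only rational points outside the $2$-torsion have $d=1$ and $\xi=\pm2$.

**(F3)** (Fermat and Euler; see [Mo, Ch. 4].) If $g,h$ are coprime positive integers and $|g^4\pm h^4|\sim1$ or $2$, then $g=h=1$.

**Lemma 9.** Suppose $x\ne2$ and $x-1\sim1$, $x\sim2$, $x+1\sim3$. Then $\operatorname{ord}_\ell(x-2)$ is odd for at least two primes $\ell\ge5$.

*Proof.* The curve $\mathcal E:6y^2=x^3-x$ has rational points $Q=(x,y)$ and $Q_1=(2,1)$ with the same $2$-descent image. So $R_\pm=Q\pm Q_1$ are nonzero points of $2\mathcal E(\mathbb Q)$. They do not have order two, since $\mathcal E(\mathbb Q)$ has no point of order four.

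Suppose a prime $\ell\ge5$ divides the denominator of $x(R_\pm)$. Then $Q\equiv\mp Q_1\pmod\ell$, and the addition formula
$$x(R_\pm)=6\Bigl(\frac{y\mp1}{x-2}\Bigr)^2-x-2$$
gives $\operatorname{ord}_\ell x(R_\pm)=-2\operatorname{ord}_\ell(x-2)$. No such $\ell$ divides both denominators, because $Q_1\not\equiv-Q_1\pmod\ell$.

Assume that the conclusion fails. Then one point $R\in\{R_+,R_-\}$ has $x(R)=a/b$ in lowest terms, with $b>0$ and $4\mid\operatorname{ord}_\ell b$ for all $\ell\ge5$.

Since $R\in2\mathcal E(\mathbb Q)$, each of $x(R)$ and $x(R)\pm1$ is $\sim6$. By coprimality, $a-b,a,a+b$ are squares and $b\sim6$. The numbers $(\sqrt{a+b}\pm\sqrt{a-b})/2$ are the legs of a primitive Pythagorean triangle. Therefore
$$a=(u^2+v^2)^2,\qquad b=4uv(u+v)(u-v),$$
with $u>v>0$ coprime and of opposite parity. The numbers $u,v,u+v,u-v$ are pairwise coprime and lie in $M$. Those prime to $6$ are fourth powers.

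Suppose $3\nmid u^2-v^2$. Then $u+v=g^4$ and $u-v=h^4$ with $g>h$. One of $u,v$ is prime to $3$, so one of $2u=g^4+h^4$ and $2v=g^4-h^4$ is $\sim1$ or $2$. This contradicts (F3).

So $3$ divides one of $u\pm v$. The other is a fourth power $h^4$, and the odd member of $\{u,v\}$ is a fourth power $g^4$. The even member equals $|g^4\pm h^4|$ and is $\sim2$. By (F3), $(u,v)=(2,1)$.

Hence $x(R)=25/24=x(2Q_1)$. Since $x\neq2$, we get $Q=\pm3Q_1$, and so $x=2738/529$. But then $x-2=2^4\cdot3\cdot5\cdot7/23^2$, and the conclusion holds after all. ∎

Now suppose $x\in\mathbb Q$ and $f(x)\sim p$. We must show that $(p,x)=(5,4)$.

If $p\le3$, then all of $x-2,\dots,x+2$ lie in $M$, so $x\neq\pm1/2$. By (F1) and (F2), the numbers $x\pm1$ and $x\pm2$ are each $\sim\pm1$, and $x\sim\pm6$. Then $f(x)\sim\pm6$, a contradiction.

So let $p\ge5$. Write $x=n/m$ in lowest terms and put $a_i=n+im$ for $-2\le i\le2$. Then $f(x)\sim m\prod a_i$. A prime $\ell\ge5$ divides at most one of these six factors. So one factor lies in $pM$ and the other five lie in $M$.

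Up to signs and powers of $2$, the substitutions $x\mapsto-x$ and $x\mapsto\pm2/x$ permute the six factors, with orbits $\{m,a_0\}$ and $\{a_{\pm1},a_{\pm2}\}$. We may therefore assume that the factor in $pM$ is $m$ or $a_2$. By (1), $\operatorname{ord}_3f(x)$ is still even.

*Case $m\in pM$.* Here $x\ne\pm1/2$. By (F2), both $a_{-2}a_{-1}a_0a_1$ and $a_{-1}a_0a_1a_2$ have odd $3$-adic valuation. In particular $3$ divides some $a_i$, so $3\nmid m$. Since $\operatorname{ord}_3f(x)$ is even, both $a_2$ and $a_{-2}$ have odd $3$-adic valuation. Then $3$ divides $a_2-a_{-2}=4m$, a contradiction.

*Case $a_2\in pM$.* Put $r=x-2$. Then $r,r+1,r+2,r+3\in M$ and $r+4\in pM$. Suppose $r\ne-3/2$. By (F1) and (F2),
$$r\sim\pm1,\qquad r+3\sim\pm1,\qquad (r+1)(r+2)\sim\pm6 .$$
So $\operatorname{ord}_3(r+4)$ is odd while $\operatorname{ord}_3r$ is even. This forces $r$ to be $3$-integral with $r\equiv2\pmod3$.

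It follows that $r\sim r+3\sim-1$, so $r,\dots,r+3$ are all negative. Since $r+2\equiv1\pmod3$, we get $r+2\sim-2$, and then $r+1\sim-3$. Now $x'=-(r+2)$ satisfies the hypotheses of Lemma 9. But $x'-2=-(r+4)\in pM$, a contradiction.

Therefore $r=-3/2$, so $x=1/2$ and $p=5$. Before the substitution, $x$ was one of $\pm1/2,\pm4$, and only $x=4$ has $f(x)\sim5$. It gives the points $(20,\pm1500)$ on $C_5$. ∎

## References

[C1] *A rank-zero 2-converse to the Gross–Zagier and Kolyvagin theorem for elliptic curves*, arXiv:2611.11566.

[C2] *Notes on the p-converse to the Gross–Zagier and Kolyvagin theorem for odd p, as announced by OpenAI*, arXiv:2612.09147.

[Ca] H. Carayol, *Sur la mauvaise réduction des courbes de Shimura*, Compositio Math. 59 (1986).

[CLTZ] J. Coates, Y. Li, Y. Tian, S. Zhai, *Quadratic twists of elliptic curves*, Proc. London Math. Soc. 110 (2015).

[Cr] J. Cremona, *Algorithms for Modular Elliptic Curves*, 2nd ed., Cambridge, 1997.

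[DD] T. Dokchitser, V. Dokchitser, *On the Birch–Swinnerton-Dyer quotients modulo squares*, Ann. of Math. 172 (2010).

[EHT] T. Evink, G.-J. van der Heiden, J. Top, *Two-descent on some genus two curves*, Indag. Math. 32 (2021); arXiv:2102.12977.

[El] N. Elkies, *Shimura curve computations*, ANTS-III, Lecture Notes in Comput. Sci. 1423, 1998.

[Ev] T. Evink, *Two-descent on hyperelliptic curves of genus 2*, master's thesis, Groningen, 2020.

[Mi] J. Milne, *Arithmetic Duality Theorems*, 2nd ed., 2006.

[Mo] L. Mordell, *Diophantine Equations*, Academic Press, 1969.

[PS] B. Poonen, M. Stoll, *The Cassels–Tate pairing on polarized abelian varieties*, Ann. of Math. 150 (1999).

[Sc] E. Schaefer, *2-descent on the Jacobians of hyperelliptic curves*, J. Number Theory 51 (1995).

[Sh] G. Shimura, *On canonical models of arithmetic quotients of bounded symmetric domains*, Ann. of Math. 91 (1970).

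[Sm] A. Smith, *The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I*, arXiv:2207.05674.

[Ta] K. Takeuchi, *Commensurability classes of arithmetic triangle groups*, J. Fac. Sci. Univ. Tokyo 24 (1977).

[Vi] M.-F. Vignéras, *Arithmétique des algèbres de quaternions*, Lecture Notes in Math. 800, 1980.

[YZZ] X. Yuan, S.-W. Zhang, W. Zhang, *The Gross–Zagier Formula on Shimura Curves*, Ann. of Math. Studies 184, 2013.

[Zh] S.-W. Zhang, *Heights of Heegner points on Shimura curves*, Ann. of Math. 153 (2001), 27–147.
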